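\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{remarks}{Remarks}
\newtheorem*{defn}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Sb}{\overline{\mathcal{M}}}
\newcommand{\M}{\overline{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Proj}{Proj}
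\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\sing}{sing}

\begin{document}

\title[Tautological models]{Tautological models of\\ the space of pointed elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the section ring of the divisor $s\lambda+t\psi+u\Delta$ on $\Sb_{1,n}$ is finitely generated for all $n$ if and only if $t\leq 0$ or $u\leq 0$. For $u<0$, we identify every resulting birational model, on the walls as well as in the chambers, with a moduli space of weighted Gorenstein curves. In particular, we obtain every step of the log minimal model program for $(\Sb_{1,n},\alpha\Delta)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{SmythII}, Smyth carried out an analogue of the Hassett--Keel program for $\M_{1,n}$ along the line of divisors $s\lambda+\psi-\Delta$. He also raised the problem of describing the models attached to $K_{\Sb_{1,n}}+\alpha\Delta$ and, more generally, to $s\lambda+t\psi-\Delta$. In this paper, we study all combinations of the three tautological classes. For $n\geq 2$ and $s,t,u\in\Q$, set
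\begin{align*}
&D(s,t,u):=s\lambda+t\psi+u\Delta,\\
&R(s,t,u):=\oplus_{m\geq 0}H^0(\Sb_{1,n},mD(s,t,u)),\\
&\M_{1,n}^{s,t,u}:=\Proj R(s,t,u),
\end{align*}
with $m$ sufficiently divisible. The moduli problems that appear in the answer are the following.

\begin{defn}
Let $\A=(a_1,\ldots,a_n)$ be positive rational weights, and put $a_S:=\sum_{i\in S}a_i$. An \emph{$\A$-curve} is a reduced, connected, projective Gorenstein curve $C$ of arithmetic genus one with smooth points $p_1,\ldots,p_n$, such that $\omega_C(\sum\min(a_i,1)p_i)$ is ample and two or more markings coincide only if their total weight is at most $1$.

Such a curve consists of a minimal subcurve of genus one, its \emph{core}, and some trees of rational curves. It is nodal, except that the core may have one elliptic $l$-fold point. Let $\bar p_i$ be the point of the core to which $p_i$ retracts. Let $\core(C)$ be the partition of $\{1,\ldots,n\}$ according to the points $\bar p_i$. If $C$ is not nodal, let $\sing(C)$ be the partition according to the component of the core on which $\bar p_i$ lies. For a partition $P$, put
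\[
\beta(P):=\sum_{S\in P,\ |S|\geq 2}\tfrac12\bigl(a_S+(|S|-2)\min(a_S,1)\bigr).
\]
Given $d\in\Q$, we say that $C$ is \emph{$d$-semistable} if
\begin{equation}\label{E:ss}
\beta(\core(C))\leq d,\qquad\text{and}\qquad d\leq\beta(\sing(C))\ \text{ if $C$ is not nodal.}
\end{equation}
We write $\G_\A(d)$ for the stack of $d$-semistable $\A$-curves.
\end{defn}

We work over an algebraically closed field of characteristic different from $2$ and $3$. As usual, $\M_{1,n}(m)$ denotes Smyth's space of $m$-stable curves. We prove the following (Corollary \ref{C:Main}).

\begin{mainresult}
Let $s,t,u\in\Q$, and put $d:=s+nt+12u$.
\begin{enumerate}
\item $D(s,t,u)$ is big iff $d$, $2t+u$ and $nt+u$ are all positive.
\item If $t\leq 0$ or $u\leq 0$, then $R(s,t,u)$ is finitely generated for every $n$. If $t>0$ and $u>0$, then $R(s,t,u)$ fails to be finitely generated for every sufficiently large $n$.
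\item If $D(s,t,-1)$ is big, then $\M_{1,n}^{s,t,-1}$ is the good moduli space of $\G_\A(d)$, where $\A=(2t-1,\ldots,2t-1)$.
\item If $D(s,t,u)$ is big and $t\leq 0$, then
\[
\M_{1,n}^{s,t,u}=
\begin{cases}
\M_{1,n}(n-1)&\text{if } s+11u\leq 0,\\
\text{the normalized graph of } j:\M_{1,n}(n-1)\dashrightarrow\M_{1,1}&\text{if } s+11u>0.
\end{cases}
\]
\end{enumerate}
\end{mainresult}

\begin{remarks}
\begin{enumerate}
\item[]
\item By scaling, (3) covers all $u<0$. We prove it without assuming symmetry: for $s\lambda+\sum t_i\psi_i-\Delta$ with all $t_i>1/2$, one takes $a_i=2t_i-1$ and $d=s-12+\sum t_i$ (Theorem \ref{T:Models}). The model changes only across the finitely many walls $a_S=1$ and $d=\beta(P)$.
\item For $u=0$ we do not give a moduli problem. We show that $\M_{1,n}^{s,t,0}$ receives a morphism from the modular space $\M_{1,n}^{s,t,-\epsilon}$.
\item The bound on $n$ in (2) is effective. For example, the section ring of $6\psi+5\Delta$ is not finitely generated for any $n\geq 10$. Some dependence on $(s,t,u)$ is unavoidable, since the model is $\M_{1,n}(n-1)$ whenever $t,u>0$ and $0<d\leq 2t+u$ (Lemma \ref{L:Poles}). For a fixed $n$, we do not decide finite generation at every point of the region $t,u>0$.
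\end{enumerate}
\end{remarks}

Let us compare this with earlier work. The result of \cite{SmythII} is as follows.

\begin{thm}[Smyth]
In characteristic zero, $D(s,1,-1)$ is big iff $s>12-n$. The model $\M_{1,n}^{s,1,-1}$ is $\M_{1,n}$ for $s>11$. For $1\leq m<n$, it is the normalization of $\M_{1,n}(m)$ when $s\in(11-m,12-m)$, and also when $s=12-m$ and $m\in\{1,n-1\}$.
\end{thm}

For $t=1$ we have $\beta(P)=n-|P|$, so \eqref{E:ss} reads $|\sing(C)|\leq 12-s\leq|\core(C)|$, and we recover this theorem. The normalization was removed by Lekili and Polishchuk \cite{LP}. Stability conditions indexed by partitions, and the Artin stacks between them, are due to Bozlee, Kuo and Neff \cite{BKN}. Blankers and Bozlee \cite{BB} extended the Deligne--Mumford ones to colliding markings. For distinct markings, Battistella, Di Lorenzo and Pernice \cite{BDP} proved that the stacks of \cite{BKN} have proper good moduli spaces. They also proved projectivity for the stacks which occur at Smyth's transitional values, and gave a projectivity criterion for the open substacks of these. Moon \cite{Moon} realized Hassett's spaces of weighted stable curves \cite{Hassett} as log canonical models, which corresponds to the range where only nodal curves are semistable.

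The introduction of \cite{SmythII} announced that each birational model $\M_{1,n}^{s,t,-1}$ would be the normalization of one of the spaces $\M_{1,\A}(m)$ of $(m,\A)$-stable curves from \cite{SmythI}. A description of the effective cone and its chambers in the half-space $u\leq 0$ is also stated in the survey \cite[Section 4.3]{FS}, so part (1) is not new in that half-space. The announcement in \cite{SmythII} needs to be corrected, however. Already for $n=4$, there are log canonical models which differ, as compactifications of $M_{1,4}$, from every $\M_{1,\A}(m)$ (Example \ref{E:Four}).

In the negative direction, Chen and Coskun \cite{CC} showed that $\M_{1,n}$ is not a Mori dream space for $n\geq 3$, by finding infinitely many extremal effective divisors. This does not decide the finite generation of any particular $R(s,t,u)$.

Finally, since $K_{\Sb_{1,n}}+\alpha\Delta=D(13,1,\alpha-2)$, our result contains the whole Hassett--Keel program in genus one. The steps with $\alpha>2/3-\epsilon$ were constructed for all genera in \cite{AFS}. The divisor $K_{\Sb_{1,n}}+\alpha\Delta$ is big iff $\alpha>\max\{0,\frac{11-n}{12}\}$. If moreover $\alpha<2$, its model is the good moduli space of the stack of curves with weights $\frac{\alpha}{2-\alpha}$ satisfying
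\[
\beta_\alpha(\core(C))\leq n-11+12\alpha\leq\beta_\alpha(\sing(C)),\qquad
\beta_\alpha(P):=\sum_{S\in P,\ |S|\geq2}\min\Bigl\{|S|-2+\alpha,\ \alpha\tbinom{|S|}{2}\Bigr\},
\]
where the second inequality is imposed only on curves which are not nodal. The section ring of $K_{\Sb_{1,n}}+\alpha\Delta$ is finitely generated for all $n$ iff $\alpha\leq 2$.

\subsection{Notation}
The ground field is $k$, and $[n]:=\{1,\ldots,n\}$. For numbers $x_i$ we write $x_S:=\sum_{i\in S}x_i$. For numbers $w_{ij}$ indexed by unordered pairs we write $w(S):=\sum_{\{i,j\}\subset S}w_{ij}$. A \emph{tail} of a curve is the genus zero side of a disconnecting node. For $|S|\geq2$, let $\Delta_S\subset\Sb_{1,n}$ be the divisor of curves having a tail with marking set $S$, and let $\Delta_0:=\sum_S\Delta_S$. We use the standard relations (see \cite[Proposition 3.1]{SmythII})
\[
\Delta=\Delta_{irr}+\Delta_0,\qquad \Delta_{irr}=12\lambda,\qquad \psi_i=\lambda+\sum_{S\ni i}\Delta_S,\qquad\psi=\sum_i\psi_i.
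\]
They give
\begin{equation}\label{E:Boundary}
D(s,t,u)=d\lambda+\sum_S(t|S|+u)\Delta_S.
\end{equation}
The section ring of a $\Q$-divisor $D$ on $\Sb_{1,n}$ is denoted $R(D)$.

\subsection{Outline of paper}
In Section 2, we show that $\A$-curves equipped with a nonzero differential form a normal space $X_\A$, proper over the plane of Weierstrass coefficients. It serves as a master space in the sense of Thaddeus \cite{Thaddeus}. In Section 3, we transfer our section rings to $X_\A$ and prove that the relevant divisors are semiample or ample there, using products of Weierstrass $\wp$-functions as sections.

In Section \ref{S:Models}, we obtain the models with $u\leq0$ by variation of GIT for the action of $\Gm$ on the differential. Section \ref{S:Negative} treats $t\leq 0$. In Section \ref{S:Failure}, which is independent of Sections 2 and 3, we disprove finite generation for $t,u>0$. As in Zariski's example \cite{Zariski}, the obstruction is a non-torsion line bundle of degree zero on an elliptic curve.

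\section{Geometry of $X_\A$}

\subsection{Minimal curves}
A reduced, connected, projective Gorenstein curve of arithmetic genus one is \emph{minimal} if it equals its core. By \cite[Section 3.1]{SmythI}, a minimal curve $E$ has trivial dualizing sheaf. It is either smooth, or a cycle of rational curves, or a union of $l$ rational branches meeting at an elliptic $l$-fold point.

In the last case, fix a generator $\omega$ of $\omega_E$. On each branch, $\omega=dz$ for an affine coordinate $z$, with $z=\infty$ at the singular point. The local ring there consists of the functions $f$ on the normalization which take the same value at the $l$ points at infinity and satisfy $\sum\Res_\infty(f\omega)=0$ \cite[Section 2]{SmythI}. Thus $(E,\omega)$ depends only on $l$, and independent translations of the branches are automorphisms of it.

Consider now any family of minimal curves with a generator $\omega$ of the dualizing sheaf and a section $p$ in the smooth locus. Since $H^1(\OO(p))$ vanishes on the fibers, the usual construction of the Weierstrass form applies and commutes with base change. It gives unique functions $x_p,y_p$, regular away from $p$, such that
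\[
y_p^2=4x_p^3-g_2x_p-g_3,
\]
with leading terms $z^{-2}$ and $-2z^{-3}$ in a local parameter satisfying $dz=\omega$ at $p$. Given sections $p_i$ and $p_j$, we put $\wp_{ij}:=x_{p_i}(p_j)$.

For $n\geq1$, let $U_n$ be the moduli stack of tuples $(E,p_1,\ldots,p_n,\omega)$, where $E$ is minimal, the $p_i$ are distinct smooth points, and every component of $E$ is marked. Scaling $\omega$ grades the ring $A:=\OO(U_n)$, so that $A_d$ is the space of sections of $d\lambda$ on $[U_n/\Gm]$. The functions $g_2,g_3,\wp_{ij}$ have degrees $4,6,2$.

\begin{theorem}[Lekili--Polishchuk \cite{LP}]\label{T:LP}
$U_n$ is a normal Gorenstein affine variety of dimension $n+1$, and its non-nodal locus has codimension two. The ring $A$ is generated in positive degrees, and $\Proj A=\M_{1,n}(n-1)$.
\end{theorem}

\begin{proof}
Affineness and the last sentence are \cite[Theorem A]{LP}, together with the equations of \cite[Section 1]{LP}. Those equations show that $U_n$ is an affine space for $n\leq 3$, and that $U_{n+1}$ is the complement of the markings in the universal curve over $U_n$ for $n\geq3$ \cite[Proposition 1.1.5]{LP}. Hence $U_n$ is Gorenstein of pure dimension $n+1$. Its nodal locus is a $\Gm$-torsor over $\Sb_{1,n}\setminus\Delta_0$, so it is smooth and irreducible. By the description above, the curves with an elliptic $l$-fold point form a locus of dimension $n-l$. Serre's criterion gives normality.
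\end{proof}

\begin{lemma}\label{L:Weierstrass}
\begin{enumerate}
\item[]
\item The functions $g_2,g_3\in A$ do not depend on the marking used to define them. They vanish simultaneously exactly at the non-nodal curves. At such a curve, $\wp_{ij}=0$ iff $p_i$ and $p_j$ lie on different branches.
\item $A$ is finite over the subring generated by $g_2$, $g_3$ and the $\wp_{ij}$.
\item $A$ is a free graded $k[g_2,g_3]$-module, and $A/(g_2,g_3)$ is a domain.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the dense nodal locus, $g_2$ and $g_3$ are the classical modular forms pulled back from $\Sb_{1,1}$, and these have no common zero. Suppose that $E$ is not nodal, and let $p_i$ be the point $z=0$ of its branch. Then $(x_{p_i},y_{p_i})$ equals $(z^{-2},-2z^{-3})$ on this branch and $(0,0)$ on the others. The claims follow.

(2) By (1), a common zero of these functions is a curve with $n$ branches, each carrying one marking. There is exactly one such point in $U_n$. Now apply the graded Nakayama lemma.

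(3) Since $A$ is Cohen--Macaulay and $V(g_2,g_3)$ has codimension two, $g_2,g_3$ is a regular sequence. Thus $A$ is free over $k[g_2,g_3]$, and $A/(g_2,g_3)$ is Cohen--Macaulay of pure dimension $n-1$. The only stratum of this dimension is the locus of cuspidal curves, which is irreducible. The irreducible curves in $U_n$ form an open subset of a fiber power of the smooth locus of the Weierstrass cubic over $\Aff^2$, so $(g_2,g_3):U_n\to\Aff^2$ is smooth at the cuspidal curves. Hence $A/(g_2,g_3)$ is generically reduced, and therefore a domain.
\end{proof}

\subsection{Construction of the master space}
Call a set $S\subset[n]$ with $|S|\geq2$ \emph{heavy} if $a_S>1$, and \emph{light} otherwise. On an $\A$-curve, the marking set of a tail is heavy, and a set of coincident markings is light. The $\A$-curves form an open substack $\G_\A$ of the stack of all pointed curves. It is of finite type, since the number of components is bounded. Let
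\[
X_\A\to\G_\A
\]
be the $\Gm$-torsor of nonzero sections $\omega\in H^0(C,\omega_C)$. Such a section vanishes on the tails and generates $\omega_C$ elsewhere.

Let $\B$ be the collection of all heavy sets and all light pairs. For heavy $S$, let $\Delta_S\subset X_\A$ be the locus of curves having a tail with marking set $S$. For a light pair $S=\{i,j\}$, let $\Delta_S$ be the locus $p_i=p_j$.

\begin{lemma}\label{L:Normal}
$X_\A$ is a normal, irreducible algebraic space. The $\Delta_S$, for $S\in\B$, are prime Cartier divisors, and the complement of their union is $U_n$. Each defines the same valuation on $A$ as the divisor $\Delta_S\subset\Sb_{1,n}$.
\end{lemma}

\begin{proof}
An automorphism of $(C,\{p_i\},\omega)$, possibly infinitesimal, is trivial on the core because the $U_r$ are schemes. It is trivial on every other component because it fixes three points. So $X_\A$ is an algebraic space.

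The deformations of a pointed curve are formally smooth over the deformations of its singularities; see \cite[Lemma 2.1]{SmythII}, whose proof does not use the characteristic. Comparing with $U_l$, we see that $X_\A$ is normal and that its non-nodal locus has codimension at least two. The nodal locus is a torsor over a Hassett stack \cite{Hassett}, so it is irreducible.

The section $\omega$ vanishes at a singular point iff that point is a disconnecting node. Hence disconnecting nodes specialize only to disconnecting nodes. For heavy $S$, it follows that $\Delta_S$ is closed and locally cut out by the smoothing parameter of a node. For a light pair, $\Delta_S$ is Cartier because the markings are smooth points. Irreducibility and the statement about valuations can be checked on the nodal locus, where they are standard.
\end{proof}

Put $D_{ij}:=\sum_{S\in\B,\ S\ni i,j}\Delta_S$. This divisor is supported on the locus $\bar p_i=\bar p_j$.

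In the next two proofs, $V$ is a complete discrete valuation ring over $k$ with algebraically closed residue field. An \emph{arc} is a $V$-point of $X_\A$ whose generic fiber is smooth with distinct markings.

\begin{lemma}\label{L:Extend}
The functions $g_2,g_3$ are regular on $X_\A$, and $\wp_{ij}$ extends to a morphism $X_\A\to\PP^1$ with polar divisor $2D_{ij}$. The values of these maps at $(C,\{p_i\},\omega)$ are those computed on the core at the points $\bar p_i$, with $\wp_{ij}=\infty$ when $\bar p_i=\bar p_j$.
\end{lemma}

\begin{proof}
Given an arc, resolve its total space at the disconnecting nodes, and then contract the tails one $(-1)$-curve at a time. We obtain a family of minimal curves whose special fiber is the core, whose dualizing sheaf is generated by $\omega$, and whose sections pass through the $\bar p_i$. The limits of $g_2,g_3,\wp_{ij}$ along the arc are therefore the stated values, which depend only on the closed point. So the closure of each graph in $X_\A\times\PP^1$ is finite and birational over $X_\A$, and hence isomorphic to it. The multiplicities of the polar divisor follow because $p_i-p_j$ vanishes to order one at the generic point of each $\Delta_S$ with $i,j\in S$.
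\end{proof}

\begin{proposition}\label{P:Proper}
The morphism $(g_2,g_3):X_\A\to\Aff^2$ is proper.
\end{proposition}

\begin{proof}
Smooth curves with distinct markings are dense, so it suffices to check the valuative criterion for them. Let $(C,\{p_i\},\omega)$ be such a curve over the fraction field of $V$, with $g_2,g_3\in V$. We must show that it extends to a unique arc. Write $\bar a_i:=\min(a_i,1)$.

\emph{Existence.} Choose a maximal subset $I\subset[n]$ such that $\wp_{ij}\in V$ for all distinct $i,j\in I$. By Lemma \ref{L:Weierstrass}(2), $(C,\{p_i\}_{i\in I},\omega)$ extends to a $V$-point of $U_{|I|}$. The remaining markings extend to sections. For $j\notin I$, there is an $i\in I$ with $x_{p_i}(p_j)\notin V$, so the section $p_j$ meets $p_i$. Thus all sections lie in the smooth locus.

As long as a heavy set of sections passes through one point, blow up that point. This process stops, since the markings are generically distinct. The dualizing sheaf twisted by $\sum\bar a_ip_i$ then has positive degree on all components of the special fiber, except for chains of unmarked $(-2)$-curves. Contracting these chains gives the required arc.

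\emph{Uniqueness.} Let $\C$ and $\C'$ be the total spaces of two extensions. They are normal surfaces. Choose a regular model $\Z$ dominating both, and let $\phi:\Z\to\C$ be the projection. Let $K_\C$ and $K_\Z$ be the divisors of $\omega$ as a section of the relative dualizing sheaves. Then $K_\C$ is effective and supported on the tails. Let $K_\Z^+$ be the effective part of $K_\Z$, and let $\tilde p_i\subset\Z$ be the sections. We claim that the $\phi$-exceptional divisor
\[
F:=K_\Z^++\sum\bar a_i\tilde p_i-\phi^*\Bigl(K_\C+\sum\bar a_ip_i\Bigr)
\]
is effective. Neither $K_\C$ nor any $p_i$ passes through an elliptic $l$-fold point, so $F=K_\Z^+$ over such a point. At every other point the pair $(\C,\sum\bar a_ip_i)$ is canonical. Indeed, $\C$ has singularities of type $A$ away from the sections, and it is regular along the sections, where the boundary has multiplicity at most one. Since $K_\Z^+\geq K_\Z$, the claim follows.

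As $K_\C+\sum\bar a_ip_i$ is ample, we conclude that
\[
\C=\Proj\oplus_mH^0\bigl(\Z,m(K_\Z^++\textstyle\sum\bar a_i\tilde p_i)\bigr).
\]
The same formula holds for $\C'$, so the two extensions agree.
\end{proof}

\section{Divisors on $X_\A$}

\subsection{Poles along the boundary}
For $0\neq f\in A$, let $\pol_S(f)\in\mathbb{Z}$ be the order of the pole of $f$ along $\Delta_S\subset\Sb_{1,n}$. Since the non-nodal locus of $U_n$ has codimension two, we have, for all integers $d$ and $b_S$,
\begin{equation}\label{E:Sections}
H^0\Bigl(\Sb_{1,n},\,d\lambda+\sum b_S\Delta_S\Bigr)=\{f\in A_d:\pol_S(f)\leq b_S\text{ for all }S\}.
\end{equation}
Fix a homogeneous basis $\{e_\nu\}$ of $A$ over $k[g_2,g_3]$.

\begin{lemma}\label{L:Poles}
Let $f=\sum h_\nu e_\nu\in A$ be nonzero and homogeneous, with $h_\nu\in k[g_2,g_3]$. For every $S$,
\begin{enumerate}
\item $\pol_S(f)\leq\sum_{\{i,j\}\subset S}\pol_{\{i,j\}}(f)$,
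\item $\pol_S(f)\leq\pol_{[n]}(f)=\max\{\deg e_\nu:h_\nu\neq0\}$.
\end{enumerate}
In particular, $0\leq\pol_{[n]}(f)\leq\deg f$.
\end{lemma}

\begin{proof}
(1) Take $p_1$ as origin, and view $f$ as a rational function on the $(n-1)$-fold fiber power of the family of smooth Weierstrass cubics. Its poles lie on the diagonals $p_i=p_j$. The valuation of $\Delta_S$ is the multiplicity along the locus where all points of $S$ coincide. The diagonals through the generic point of this locus are those with $i,j\in S$, and each has multiplicity one there. This gives (1).

(2) The inequality $\pol_S(e)\leq\deg e$ holds for $e=g_2,g_3,\wp_{ij}$. By Lemma \ref{L:Weierstrass}(2) and an equation of integral dependence, it holds for every homogeneous $e\in A$. Since the $h_\nu$ have no poles, $\pol_S(f)\leq\max\{\deg e_\nu:h_\nu\neq0\}$.

It remains to prove equality for $S=[n]$. Let $L=k(g_2,g_3,z_2,\ldots,z_n)$. On the Weierstrass cubic over $L((\epsilon))$, let $p_1$ be the origin, and for $i\geq2$ let $p_i$ be the point of the formal group with parameter $-2x/y=\epsilon z_i$. The $\epsilon$-adic valuation at this point of $U_n$ is the valuation of $\Delta_{[n]}$. Rescale $\omega$ so that functions of degree $r$ are multiplied by $\epsilon^r$. The cubic then has coefficients $(\epsilon^4g_2,\epsilon^6g_3)$, and at $\epsilon=0$ it becomes the cuspidal cubic with $p_i=(z_i^{-2},-2z_i^{-3})$. Hence
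\[
e_\nu=\epsilon^{-\deg e_\nu}\bigl(\bar e_\nu+O(\epsilon)\bigr),\qquad\bar e_\nu\in k(z_2,\ldots,z_n),
\]
where $\bar e_\nu$ is the value of $e_\nu$ at the generic cuspidal curve. Since $A/(g_2,g_3)$ is a domain, the $\bar e_\nu$ are linearly independent over $k$, and therefore over $k(g_2,g_3)$. So the leading terms in $\sum h_\nu e_\nu$ cannot cancel.
\end{proof}

\subsection{Semiample divisors}\label{S:Semiample}
Until the end of Section \ref{S:Models}, fix rational numbers $s$, $v\geq0$ and $t_1,\ldots,t_n\geq v/2$. Put
\[
D:=s\lambda+\sum t_i\psi_i-v\Delta=d\lambda+\sum_Sb(S)\Delta_S,\qquad d:=s-12v+\sum t_i,\qquad b(S):=t_S-v.
\]
Let $a_i:=2t_i-v\geq0$. For $|S|\geq2$, define
\[
\beta(S):=\min\Bigl\{b(S),\sum_{\{i,j\}\subset S}b(\{i,j\})\Bigr\}=\tfrac12\bigl(a_S+(|S|-2)\min(a_S,v)\bigr).
\]
Put $\beta(\{i\}):=0$, and $\beta(P):=\sum_{S\in P}\beta(S)$ for a partition $P$. For $v=1$, this agrees with the introduction. We work on a space $X$ chosen in one of two ways.

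\smallskip
\noindent\textbf{Case I.} $v=1$, all $a_i>0$, and $X:=X_\A$ with $\A=(a_1,\ldots,a_n)$.

\noindent\textbf{Case II.} There is no further hypothesis, and $X:=X_{(1,\ldots,1)}$. Here no set is light.
\smallskip

In both cases, $\beta(S)=\sum_{\{i,j\}\subset S}\beta(\{i,j\})$ for every light set $S$. Put
\[
B:=\sum_{S\in\B}\beta(S)\Delta_S.
\]
By Lemma \ref{L:Poles}(1), the conditions $\pol_S(f)\leq mb(S)$ for all $S$ are equivalent to the conditions $\pol_S(f)\leq m\beta(S)$ for all $S\in\B$. So \eqref{E:Sections} and Lemma \ref{L:Normal} give
\begin{equation}\label{E:Transfer}
R(D)=\oplus_m\bigl(H^0(X,mB)\cap A_{md}\bigr).
\end{equation}

We construct sections of $B$ from weightings of the complete graph on $[n]$, as Fedorchuk \cite{Fedorchuk} does in genus zero. The next lemma is proved by the greedy and uncrossing arguments familiar from the theory of polymatroids \cite{Edmonds}.

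\begin{lemma}\label{L:Greedy}
Let $\T$ be a family of subsets of $[n]$ of size at least two, any two of which are nested or disjoint. There are rational numbers $w_{ij}\geq0$ such that $w(S)\leq\beta(S)$ for all $S$, with equality for $S\in\T$.
\end{lemma}

\begin{proof}
Call a non-negative weighting of the pairs in a set $T$ \emph{admissible} if $w(S)\leq b(S)$ for all $S\subset T$ with $|S|\geq2$. This implies $w(S)\leq\beta(S)$. Call $S$ \emph{tight} if $w(S)=b(S)$.

We first show that if $w$ is admissible and every pair in $T$ lies in a tight set, then $w(T)=\beta(T)$. If $S$ and $S'$ are tight and $|S\cap S'|\geq2$, then
\[
w(S\cup S')\geq w(S)+w(S')-w(S\cap S')\geq b(S\cup S'),
\]
so $S\cup S'$ is tight. Hence the maximal tight sets $S_1,\ldots,S_r$ cover each pair exactly once. Let $r_i$ be the number of them containing $i$, and let $y:=\min\{|T|-2,\ \sum_\nu(|S_\nu|-2)\}$. We have $r_i\geq1$ and $|T|-1=r_i+\sum_{S_\nu\ni i}(|S_\nu|-2)$, so $r_i\geq|T|-1-y$. Since $2b(S)=a_S+(|S|-2)v$, we get
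\[
2w(T)=\sum_{i\in T}r_ia_i+v\sum_\nu(|S_\nu|-2)\geq a_T+(|T|-2-y)a_T+yv\geq2\beta(T),
\]
as required.

Now add $[n]$ to $\T$. By induction on $T\in\T$, we construct an admissible weighting on $T$ with $w(S)=\beta(S)$ for all $S\in\T$ contained in $T$. Take the weightings already constructed on the maximal members of $\T$ properly contained in $T$, and extend them by zero. The result is admissible because $t_i\geq v/2\geq0$. Then raise each $w_{ij}$ in turn as far as admissibility allows. Afterwards every pair lies in a tight set, so $w(T)=\beta(T)$. The sums over smaller members of $\T$ were already maximal, so they have not changed.
\end{proof}

For a geometric point $x\in X$, let $\T(x)$ consist of the marking sets of its tails and its maximal sets of two or more coincident markings. Any two of these are nested or disjoint, and $\T(x)$ contains every block of $\core(x)$ of size at least two.

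\begin{proposition}\label{P:Semiample}
For every $x\in X$, there are an integer $m>0$ and a section of $mB$ which does not vanish at $x$ and is homogeneous of degree $m\beta(\core(x))$. In particular, $B$ is semiample.
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:Greedy} to $\T(x)$. If $x\in\Delta_S$, then $w(S)=\beta(S)$. This is clear if $S\in\T(x)$. Otherwise $S$ is a pair in a light set $T\in\T(x)$, and the equality $w(T)=\sum_{\{i,j\}\subset T}\beta(\{i,j\})$ forces equality on each pair.

For $m$ sufficiently divisible, put
\[
f:=\prod_{\{i,j\}\,:\,x\in D_{ij}}\wp_{ij}^{\,mw_{ij}/2}.
\]
By Lemma \ref{L:Extend}, $\operatorname{div}(f)+mB$ is the sum of $m(B-\sum_{x\in D_{ij}}w_{ij}D_{ij})$ and an effective divisor missing $x$. The first summand is effective. It misses $x$ too, because $x\in\Delta_S$ implies $x\in D_{ij}$ for all $i,j\in S$, and $w(S)=\beta(S)$. Finally, $\deg f=m\sum_{S\in\core(x)}w(S)=m\beta(\core(x))$.
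\end{proof}

\subsection{Ample divisors}
In this section we are in Case I. We begin with a numerical lemma.

\begin{lemma}\label{L:Numerical}
Let $P_1,\ldots,P_r\subset[n]$ be disjoint non-empty sets, with $r\geq2$. For $J\subset[r]$ with $|J|\geq2$, put $\phi(J):=\beta(\bigcup_{\nu\in J}P_\nu)-\sum_{\nu\in J}\beta(P_\nu)$.
\begin{enumerate}
\item $\phi(J)>0$.
\item If $P_1\cup\ldots\cup P_r$ is heavy, there are rational numbers $w'_{\nu\nu'}$ such that $w'(J)\leq\phi(J)$ for all $J$, with equality iff $J=[r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(n_\nu,\alpha_\nu)$ be $(1,1)$ if $P_\nu$ is heavy, and $(|P_\nu|,a_{P_\nu})$ otherwise. Note that $\alpha_\nu\leq1$ if $n_\nu>1$. Put $\mu_J:=\min(\alpha_J,1)$. The set $\bigcup_{\nu\in J}P_\nu$ is heavy iff $\alpha_J>1$. In both cases, the definition of $\beta$ gives
\[
2\phi(J)=\alpha_J+(|J|-2)\mu_J+\sum_{\nu\in J}(n_\nu-1)(\mu_J-\alpha_\nu).
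\]
This proves (1).

For (2), let $\sigma:=\alpha_{[r]}>1$, and put
\[
c:=\frac1\sigma+\frac{1-1/\sigma}{r-1},\qquad c_\nu:=\frac{(n_\nu-1)(1-\alpha_\nu)}{\sigma-\alpha_\nu}.
\]
Since $\mu_J\geq\alpha_J/\sigma$, we have
\[
\alpha_J+(|J|-2)\mu_J\geq(|J|-1)\frac{\alpha_J}{\sigma}+\Bigl(1-\frac1\sigma\Bigr)\alpha_J\geq c\,(|J|-1)\alpha_J,
\]
and the last inequality is strict for $J\neq[r]$. For $\nu\in J$, concavity of $\min(\cdot,1)$ on $[\alpha_\nu,\sigma]$ gives
\[
(n_\nu-1)(\mu_J-\alpha_\nu)\geq c_\nu(\alpha_J-\alpha_\nu).
\]
All of these are equalities for $J=[r]$. So we may take $2w'_{\nu\nu'}:=c(\alpha_\nu+\alpha_{\nu'})+c_\nu\alpha_{\nu'}+c_{\nu'}\alpha_\nu$.
\end{proof}

\begin{proposition}\label{P:Ample}
In Case I, $X$ is a variety projective over $\Aff^2$, and $B$ is ample.
\end{proposition}

\begin{proof}
By Propositions \ref{P:Proper} and \ref{P:Semiample}, a multiple of $B$ defines a proper morphism $X\to\PP^N\times\Aff^2$. This morphism is finite provided that $B.\Gamma>0$ for every complete integral curve $\Gamma\subset X$.

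Let $x$ be the geometric generic point of $\Gamma$. Each heavy $T\in\T(x)$ is the disjoint union of its \emph{children} $P_1,\ldots,P_r$, namely the maximal proper subsets of $T$ which are singletons or members of $\T(x)$. Choose numbers $w'_{\nu\nu'}$ for these children by Lemma \ref{L:Numerical}(2). Define $w_{ij}$ as follows.
\begin{itemize}
\item If $i$ and $j$ lie in different blocks of $\core(x)$, put $w_{ij}=0$.
\item If $p_i=p_j$ at $x$, put $w_{ij}=\beta(\{i,j\})$.
\item Otherwise, $i$ and $j$ lie in different children $P_\nu,P_{\nu'}$ of a unique heavy $T\in\T(x)$. Divide $w'_{\nu\nu'}$ among the pairs in $P_\nu\times P_{\nu'}$ in proportion to $\beta(\{i,j\})$.
\end{itemize}
By induction, $w(T)=\beta(T)$ for all $T\in\T(x)$. If $w_{ij}\neq0$, then $\wp_{ij}$ is identically $\infty$ on $\Gamma$, so $D_{ij}.\Gamma=0$. Hence
\[
B.\Gamma=\sum_{S\in\B}\bigl(\beta(S)-w(S)\bigr)\,\Delta_S.\Gamma,
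\]
and the coefficient of each $\Delta_S$ containing $\Gamma$ is zero.

Suppose that $\Delta_S$ meets $\Gamma$ at a point $y$ but does not contain it. We claim that its coefficient is positive. Note that the tails and coincidences of $x$ persist at $y$.

If $S$ is heavy, it is therefore a union of at least two blocks of $\core(x)$, or a union of at least two, but not all, children of some heavy $T\in\T(x)$. The claim follows from parts (1) and (2) of Lemma \ref{L:Numerical}, respectively.

If $S=\{i,j\}$ is light and $i,j$ lie in different blocks of $\core(x)$, the coefficient is $\beta(S)>0$. In the remaining case, $i$ and $j$ lie in children $P_\nu,P_{\nu'}$ of some heavy $T$, and all markings of $P_\nu\cup P_{\nu'}$ coincide at $y$. This union is light, so it differs from $T$. Thus
\[
w'_{\nu\nu'}<\phi(\{\nu,\nu'\})=\sum_{(i',j')\in P_\nu\times P_{\nu'}}\beta(\{i',j'\}),
\]
which gives $w_{ij}<\beta(S)$. This proves the claim.

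It remains to see that some such $S$ exists. If not, $\T(y)$ is constant along $\Gamma$. Over the normalization of $\Gamma$, the family then splits along its disconnecting nodes. The pieces are a family of cores with distinct special points and families of smooth pointed rational curves. These are classified by maps to the affine varieties $U_r$ and $M_{0,r+1}$, so they are constant. This is impossible, as $\Gamma$ is a curve.
\end{proof}

\section{Proof of main results}

\subsection{The models with $u\leq0$}\label{S:Models}
We keep the notation of Section \ref{S:Semiample}. Using \eqref{E:Transfer}, let $X^{ss}\subset X$ be the locus where some element of $R(D)_m$ with $m>0$ does not vanish as a section of $mB$.

\begin{theorem}\label{T:Models}
Let $D=s\lambda+\sum t_i\psi_i-v\Delta$, with $v\geq0$ and all $t_i\geq v/2$.
\begin{enumerate}
\item $R(D)$ is finitely generated.
\item $X^{ss}$ is the locus of curves satisfying \eqref{E:ss}.
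\item If $v=1$ and all $t_i>1/2$, then $\Proj R(D)$ is the good moduli space of $\G_\A(d)$. This stack is Deligne--Mumford if $d\neq\beta(P)$ for every partition $P$.
\item If $v=0$ and all $t_i>0$, there is a natural morphism $\Proj R(D-\epsilon\Delta)\to\Proj R(D)$ for all small rational $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $X$ is proper over $\Aff^2$ and $B$ is semiample, $\oplus_mH^0(X,mB)$ is finitely generated. By \eqref{E:Transfer}, $R(D)$ is its ring of invariants for an action of $\Gm$.

(2) By Lemma \ref{L:Poles}, $H^0(X,\OO_X)=k[g_2,g_3]$. Choose $m$ such that $mB$ is base point free and $\oplus_rH^0(X,rmB)$ is generated over $k[g_2,g_3]$ by homogeneous sections $f_0,\ldots,f_N$ of $mB$. Fix $x\in X$. Let $d^-$ and $d^+$ be the least and greatest values of $\deg f_i/m$ among the $f_i$ not vanishing at $x$. By considering monomials in $g_2,g_3$ and the $f_i$, we see that $x\in X^{ss}$ iff
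\[
d^-\leq d,\qquad\text{and}\qquad d\leq d^+\ \text{ if }g_2(x)=g_3(x)=0.
\]
By Lemmas \ref{L:Weierstrass}(1) and \ref{L:Extend}, $g_2(x)=g_3(x)=0$ iff $x$ is not nodal. It remains to compute $d^\pm$.

Let $\tau\in\Gm$ act so that $f(\tau x)=\tau^{\deg f}f(x)$. The limit $x_0:=\lim_{\tau\to0}\tau x$ exists by Proposition \ref{P:Proper}. The functions $g_2,g_3$ vanish at $x_0$, and every $f_i$ not vanishing there has degree $md^-$. Hence every homogeneous section of $rmB$ not vanishing at $x_0$ has degree $rmd^-$. Proposition \ref{P:Semiample} now gives $d^-=\beta(\core(x_0))$. But $\wp_{ij}(x_0)=\infty$ iff $\wp_{ij}(x)=\infty$, so $\core(x_0)=\core(x)$.

If $x$ is not nodal, then $x_\infty:=\lim_{\tau\to\infty}\tau x$ exists as well, and the same argument gives $d^+=\beta(\core(x_\infty))$. Now $\wp_{ij}(x_\infty)=\infty$ iff $\wp_{ij}(x)\neq0$, that is, iff $\bar p_i$ and $\bar p_j$ lie on the same branch. So $\core(x_\infty)=\sing(x)$.

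(3) We are in Case I, so $B$ is ample. Thus $X^{ss}$ is the semistable locus of an ample linearized line bundle, and $X^{ss}\to\Proj R(D)$ is a good quotient. Therefore $\Proj R(D)$ is the good moduli space \cite{Alper} of $[X^{ss}/\Gm]$, which is $\G_\A(d)$ by (2). If $d$ is not of the form $\beta(P)$, a semistable curve is nodal or has $\core(C)\neq\sing(C)$. Then one of $g_2,g_3,\wp_{ij}$ takes a finite nonzero value, and the stabilizer is contained in $\mu_{12}$.

(4) The divisor $(D-\epsilon\Delta)/\epsilon$ falls under Case I with no light sets, so both divisors may be studied on $X_{(1,\ldots,1)}$. The numbers $d$ and $\beta(P)$ depend continuously on $v$. Hence a curve which violates \eqref{E:ss} for $D$ violates it for $D-\epsilon\Delta$, and the semistable locus of $D-\epsilon\Delta$ is contained in that of $D$. The invariant morphism from it to $\Proj R(D)$ factors through the good quotient.
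\end{proof}

\begin{example}\label{E:Four}
Take $n=4$ and the divisor $K_{\Sb_{1,4}}+\alpha\Delta$ with $7/10<\alpha<8/11$. The weights $\alpha/(2-\alpha)$ exceed $1/2$, so no markings collide. The function $\beta_\alpha$ of the introduction equals $2\alpha$ on partitions of type $2+2$ and $1+\alpha$ on partitions of type $3+1$, and
\[
2\alpha<12\alpha-7<1+\alpha.
\]
So tacnodes of type $3+1$ are allowed, while tacnodes of type $2+2$ are not. In this model, $\Delta_{\{1,2\}}$ meets $\Delta_{\{3,4\}}$, it does not meet $\Delta_{\{1,3\}}$, and the divisor $\Delta_{\{1,2,3\}}$ has been contracted.

No space $\M_{1,\A}(m)$ has these three properties. The core of an $(m,\A)$-stable curve has more than $m$ distinct special points, so the first property forces $m\leq1$. Then either $\{1,2,3\}$ is heavy and $\Delta_{\{1,2,3\}}$ survives, or it is light and $\Delta_{\{1,2\}}$ meets $\Delta_{\{1,3\}}$.
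\end{example}

\subsection{The big cone and the models with $t\leq0$}\label{S:Negative}
We return to the divisors $D(s,t,u)$, with $d=s+nt+12u$. Put $b:=nt+u$.

\begin{proposition}\label{P:Big}
If one of $d$, $2t+u$, $b$ is negative, then $R(s,t,u)=k$. The divisor $D(s,t,u)$ is big iff all three are positive.
\end{proposition}

\begin{proof}
If $d<0$ or $b<0$, the first claim follows from \eqref{E:Sections} and Lemma \ref{L:Poles}. If $2t+u<0$, the divisor has negative degree $(n-1)(2t+u)$ on the general fiber of $\Sb_{1,n}\to\Sb_{1,n-1}$.

Lemma \ref{L:Poles} gives $R(\lambda+\Delta_0)=A$, so $\lambda+\Delta_0=D(-11,0,1)$ is big. Hence $D(s,t,u)$ is big iff $D(s,t,u)-\epsilon(\lambda+\Delta_0)$ is effective for some $\epsilon>0$. This subtraction lowers each of the three numbers by $\epsilon$. If all three remain non-negative, the divisor is effective by \eqref{E:Boundary}. Otherwise it is not, by the first claim.
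\end{proof}

\begin{proposition}\label{P:Negative}
Suppose that $t\leq0$ and $d,b\geq0$. Then $R(s,t,u)$ is finitely generated. If $0<d\leq b$, its $\Proj$ is $\M_{1,n}(n-1)$. If $0<b<d$, its $\Proj$ is the normalization of the closure of the graph of $j:\M_{1,n}(n-1)\dashrightarrow\M_{1,1}$.
\end{proposition}

\begin{proof}
Write $R=R(s,t,u)$. Since $t|S|+u\geq b$ for all $S$, Lemma \ref{L:Poles}(2) gives
\[
R_m=\{f\in A_{md}:\pol_{[n]}(f)\leq mb\}.
\]
If $d\leq b$, then $R_m=A_{md}$, and we conclude by Theorem \ref{T:LP}.

Suppose that $d>b$. Let $R'\subset R$ be the subring with $R'_m:=A_{mb}\cdot k[g_2,g_3]_{m(d-b)}$. It is a quotient of a Segre product, so it is finitely generated. If $b>0$, then $\Proj R'$ is the closure of the graph of $\Proj A\dashrightarrow\Proj k[g_2,g_3]$.

The space $R_m$ is spanned by products $he_\nu$, where $h$ is a monomial in $g_2,g_3$ of degree at least $m(d-b)$. The power $h^{12}$ is a monomial in $g_2^3$ and $g_3^2$, so it is divisible by a monomial of degree exactly $12m(d-b)$. Thus $(he_\nu)^{12}\in R'$. So $R$ is integral over $R'$. It lies in a finitely generated field, and is therefore finite over $R'$. If $b>0$, then $\Proj R$ is normal, and finite and birational over $\Proj R'$.
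\end{proof}

\subsection{$R(s,t,u)$ is not finitely generated for $t,u>0$ and $n\gg0$}\label{S:Failure}
We need two lemmas. The first supplies a family of effective divisors depending quadratically on a parameter. The class computation in it is well known; see \cite{Hain,CC}. For $x\in\Q^n$ with $\sum x_i=0$, put
\[
\Theta_x:=\Bigl(\sum_ix_i^2\Bigr)\lambda+\sum_S\Bigl(\sum_{i\in S}x_i^2-x_S^2\Bigr)\Delta_S\in\Pic_\Q(\Sb_{1,n}).
\]

\begin{lemma}\label{L:Theta}
The stable base locus of $\Theta_x$ contains no curve with smooth core. Moreover, $\Theta_x$ is trivial on any family with constant smooth core $E$ along which a positive multiple of $\sum x_i\bar p_i$ is a constant point of $E$.
\end{lemma}

\begin{proof}
We may assume that $x\in\mathbb{Z}^n$. Let $\W\to\Sb_{1,1}$ be the smooth locus of the universal curve, a group scheme with zero section $[0]$. The function $\wp$ is a section of $\Lambda:=2[0]+2\lambda$ which does not vanish along $[0]$. The curves with reducible core have codimension two in $\Sb_{1,n}$. Away from them, we have a morphism $\alpha_x:=\sum x_i(\bar p_i-\bar p_1)$ to $\W$, and so we obtain a class $\alpha_x^*\Lambda\in\Pic_\Q(\Sb_{1,n})$.

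On the fiber square of $\W$, the rational section $\wp(z)-\wp(z')$ of $2\lambda$ has divisor
\[
[z+z'=0]+[z-z'=0]-2[z=0]-2[z'=0].
\]
It follows that $x\mapsto\alpha_x^*\Lambda$ satisfies the parallelogram law, and is therefore a quadratic form. If $x$ is the difference of the $i$th and $j$th basis vectors, then
\[
\alpha_x^*\Lambda=2\lambda+2\sum_{S\ni i,j}\Delta_S=\Theta_x.
\]
These values determine a quadratic form on the lattice $\sum x_i=0$. So $\alpha_x^*\Lambda=\Theta_x$ for all $x$, which gives the second claim.

For the first claim, fix a curve with smooth core, and let $z$ be its image under $\alpha_x$. Either some multiple $Nz$ with $N\geq1$ is zero, or these multiples are all distinct. In both cases, some $Nz$ is not a zero of $\wp$. Then $\alpha_{Nx}^*\wp$ is a section of $N^2\Theta_x$ which does not vanish at the curve.
\end{proof}

The second lemma is the consequence of finite generation which we will contradict.

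\begin{lemma}\label{L:Criterion}
Let $Y$ be a smooth variety with a line bundle $L$. Let $\{Y_j\}_{j\in I}$ be finitely many divisors whose intersection is transverse and equal to $Z=E\times P$, where $E$ is a smooth complete curve and $P$ is a variety. Assume that the restrictions of $L$ and the $Y_j$ to $E\times\{p\}$ are independent of $p$ in $\Pic_\Q(E)$, and that each $Y_j$ has negative degree there. For $c\in\Q^I$, put
\[
N(c):=\Bigl(L-\sum c_jY_j\Bigr)\Big|_E\in\Pic_\Q(E).
\]
Let $R\subset\oplus_mH^0(Y,mL)$ be a $k$-subalgebra generated by finitely many homogeneous elements of positive degree. Call $c$ \emph{attained} if some $f\in R_m$, $m>0$, has divisor $m\sum c_jY_j$ near the generic point of $Z$.

Then for every $\Q$-linear map $\chi:\Pic_\Q(E)\to\Q$, there is a constant $\kappa$ such that
\[
|\chi(N(c))|\leq\kappa\deg N(c)\quad\text{for all attained }c.
\]
\end{lemma}

\begin{proof}
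Let $\gamma\in\mathbb{R}^I_{>0}$ have $\Q$-linearly independent entries. Filter $\OO_Y$ by the ideals $\sum_{\gamma\cdot\nu\geq r}\OO_Y(-\sum\nu_jY_j)$, where $\nu\in\mathbb{N}^I$. The graded pieces are the line bundles $\OO_Z(-\sum\nu_jY_j)$. So a nonzero $f\in R_m$ has an initial exponent $\nu_\gamma(f)$, and its initial term is a nonzero section of $mL-\sum\nu_\gamma(f)_jY_j$ on $Z$. Restricting to a general $E\times\{p\}$, we see that $N(\nu_\gamma(f)/m)$ is effective. It is therefore zero or of positive degree.

The vector $\nu_\gamma(f)$ is a minimal exponent in the expansion of $f$ in $\widehat\OO_{Y,Z}\simeq k(Z)[[y_j:j\in I]]$, where $y_j$ is an equation of $Y_j$. Hence it takes only finitely many values as $\gamma$ varies. Let $W$ be the finite set of all vectors $\nu_\gamma(f)/m$, where $f\in R_m$ is one of the generators.

The function $f\mapsto\gamma\cdot\nu_\gamma(f)$ is a valuation. So if $c$ is attained, then $\gamma\cdot c\geq\min_{\nu\in W}\gamma\cdot\nu$ for every $\gamma$. This means that $c\in\operatorname{conv}(W)+\mathbb{R}^I_{\geq0}$. Consequently $N(c)$ is a non-negative rational combination of the classes $N(\nu)$, $\nu\in W$, and $-Y_j|_E$. Each of these finitely many classes is zero or of positive degree. Any $\kappa$ which works for all of them works for $N(c)$.
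\end{proof}

\begin{theorem}\label{T:Failure}
Let $\ell$ and $M$ be positive integers. Put $\eta:=\frac{6\ell+1}{4\ell+1}$, and let $\mu$ be rational with $0\leq\mu<(\eta-1)^2$. Suppose that
\[
u=\eta^2-\mu,\qquad s+12u+(4\ell+1)\mu\geq0,\qquad Mt\geq4-u,
\]
with equality in the last condition if $M=1$. Then $R(s,t,u)$ is not finitely generated for any $n\geq4\ell M+4\ell+2$.
\end{theorem}

\begin{proof}
Write $D=D(s,t,u)$. We have $7/5\leq\eta<3/2$ and $1<2\eta-1<u<4$. In particular, $t>0$.

\smallskip
\emph{Step 1: The test curve.} Finite generation is unaffected by extending $k$. So we may choose an elliptic curve $E$, a point $q\in E$ of infinite order, and a subgroup $G\subset E(k)$ of order $\ell$. Let $H:=\{h\in E:2h\in G\}$, which has order $4\ell$. Let $G_+$ and $G_-$ be two copies of $G$, and put
\[
F:=H\sqcup\{q\},\qquad\Omega:=G_+\sqcup G_-\sqcup F.
\]
For $z\in E$, consider the configuration of points on $E$ indexed by $\Omega$ in which $g_\pm\in G_\pm$ sits at $g\pm z$, and each element of $F$ sits at itself. As $z$ varies, the sets of colliding points are
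\begin{itemize}
\item the triples $\{g_+,\ (g+2z)_-,\ g+z\}$, for $z\in H$ and $g\in G$,
\item the pairs $\{g_\pm,q\}$, for $z=\pm(q-g)$ and $g\in G$.
\end{itemize}
The sections of $E\times E$ through a collision have distinct slopes. One blow-up at each collision therefore gives a stable family, classified by a map $E\to\Sb_{1,\Omega}$. On this family $\lambda$ is trivial. The cotangent class $\psi'_j$ of $j\in\Omega$ is the sum of the points $z$ at which $j$ takes part in a collision. So every $\psi'_j$ has positive degree, and
\begin{equation}\label{E:Psi}
\psi'_{0_+}-\psi'_{0_-}=[q]-[-q].
\end{equation}
This class has degree zero, but it is nonzero in $\Pic_\Q(E)$.

Choose a partition $[n]=\coprod_{j\in\Omega}T_j$ with $|T_j|=M$ for $j\in H$ and $|T_j|\geq2$ otherwise. Let $I:=\{j:|T_j|\geq2\}$ and $P:=\prod_{j\in I}M_{0,|T_j|+1}$. Attaching smooth tails identifies $\Sb_{1,\Omega}\times P$ with an open subset of the transverse intersection $\bigcap_{j\in I}\Delta_{T_j}$. Let $\Sb_{1,n}\to\Sb_{1,\Omega}$ forget all but one marking from each $T_j$. On $\Sb_{1,\Omega}\times P$, this map is the first projection, which is smooth. Hence $E\times_{\Sb_{1,\Omega}}\Sb_{1,n}$ is smooth along $Z:=E\times P$, and the pull-backs $Y_j$ of the $\Delta_{T_j}$ meet transversely along $Z$.

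Let $Y$ be a small neighborhood of $Z$. On each $E\times\{p\}$ we have $Y_j=-\psi'_j$, and the restriction of $D$ does not depend on $p$. Suppose that $R(D)$ is finitely generated. After clearing denominators, Lemma \ref{L:Criterion} applies with $L$ the pull-back of $D$ and $R$ the image of $R(D)$.

\smallskip
\emph{Step 2: A family of sections.} Define $x\in\Q^\Omega$ by
\[
x_j=1\ \ (j\in G_\pm),\qquad x_j=\eta-2\ \ (j\in H),\qquad x_q=\eta-1.
\]
The choice of $\eta$ gives $\sum x_j=0$. Now replace the two entries $x_{0_\pm}$ by $1\pm\epsilon$, where $\epsilon$ is a small rational number. For $J\subset\Omega$, put
\[
e(J):=(x_J-\eta)^2+\mu\bigl(|J\cap F|-1\bigr).
\]
We have $e(J)\geq0$ for all $J$. This is clear if $J$ meets $F$. Otherwise $x_J$ is within $|\epsilon|$ of an integer, while $\eta$ has distance $\eta-1>\sqrt\mu$ from the integers. Note also that if $\epsilon=0$, then $e(J)=0$ for each colliding triple or pair $J$.

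Put $c_j:=e(\{j\})$ and $\tau_j:=c_j-u$. Explicitly, $\tau_j=x_j^2-2\eta x_j$, plus $\mu$ if $j\in F$. Therefore
\begin{equation}\label{E:Square}
\sum_{j\in J}x_j^2-x_J^2=u+\tau_J-e(J),\qquad\sum_{j\in\Omega}x_j^2=\tau_\Omega-(4\ell+1)\mu.
\end{equation}
For $i\in T_j$, put $r_i:=t-\tau_j/|T_j|$. We have $\tau_j=4-u$ for $j\in H$, and $\tau_j\leq1-u<0$ for $j\notin H$. So $r_i\geq0$ for all $i$, and $r_i=0$ if $T_j$ is a singleton.

Let $\iota:\Omega\to[n]$ range over the maps with $\iota(j)\in T_j$ for all $j$, and let $\iota_*x\in\Q^n$ be the extension of $x$ by zero. Let $\overline\Theta$ be the average of the classes $\Theta_{\iota_*x}$, and let $\bar e(S)$ be the average of the numbers $e(\iota^{-1}S)$. The average of $\tau_{\iota^{-1}S}$ is $t|S|-r_S$. Hence \eqref{E:Square} gives
\[
\overline\Theta=\bigl(nt-r_{[n]}-(4\ell+1)\mu\bigr)\lambda+\sum_S\bigl(u+t|S|-r_S-\bar e(S)\bigr)\Delta_S.
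\]
Comparing with \eqref{E:Boundary}, we obtain
\begin{equation}\label{E:Decomposition}
D=\overline\Theta+\sum_ir_i\psi_i+\bigl(s+12u+(4\ell+1)\mu\bigr)\lambda+\sum_S\bar e(S)\Delta_S.
\end{equation}
All coefficients here are non-negative, and $\bar e(T_j)=c_j$.

The generic point of $Z$ maps to a curve with smooth core which lies on no boundary divisor except the $\Delta_{T_j}$. This curve is not a stable base point of $\overline\Theta$, by Lemma \ref{L:Theta}, or of $\lambda$. Nor is it a stable base point of any $\psi_i$ with $r_i\neq0$. Indeed, choose $i'\neq i$ in the same set $T_j$, and let $x'$ be the difference of the corresponding basis vectors. Then
\[
\psi_i=\tfrac12\Theta_{x'}+\sum_{i\in S,\ i'\notin S}\Delta_S.
\]
So \eqref{E:Decomposition} shows that $c(\epsilon):=(c_j)_{j\in I}$ is attained for every small rational $\epsilon$, including $\epsilon=0$.

\smallskip
\emph{Step 3: The contradiction.} Take $\epsilon=0$, and restrict \eqref{E:Decomposition} to $E\times\{p\}$. The sum of the points of our configuration, weighted by $x$, does not depend on $z$. So $\overline\Theta$ is trivial by Lemma \ref{L:Theta}. The class $\lambda$ is trivial, and so is each $\psi_i$ with $r_i\neq0$, since $p_i$ lies on a constant tail. Apart from the $\Delta_{T_j}$, the curve meets only the divisors $\Delta_S$ with $S=\bigcup_{j\in J}T_j$ for a colliding set $J$, and for these $\bar e(S)=e(J)=0$. Therefore $N(c(0))=0$.

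Only the entries $c_{0_\pm}=(1\pm\epsilon-\eta)^2-\mu$ depend on $\epsilon$. Using \eqref{E:Psi}, we find
\[
N(c(\epsilon))=-2\epsilon(\eta-1)\bigl([q]-[-q]\bigr)+\epsilon^2\bigl(\psi'_{0_+}+\psi'_{0_-}\bigr).
\]
Choose $\chi$ with $\chi([q]-[-q])\neq0$. Then $\chi(N(c(\epsilon)))$ vanishes to first order in $\epsilon$, while $\deg N(c(\epsilon))$ vanishes to second order. This contradicts Lemma \ref{L:Criterion}.
\end{proof}

\begin{example}
Take $\ell=1$, $\mu=0$ and $M\geq2$, and rescale the divisor. We find that $R(s,t,u)$ is not finitely generated whenever
\[
s+12u\geq0,\qquad0<51u\leq49Mt,\qquad n\geq4M+6.
\]
In particular, the section ring of $K_{\Sb_{1,n}}+\alpha\Delta$ is not finitely generated for $2<\alpha\leq3$ and $n\geq14$. Taking instead $\ell=M=1$ and $\mu=39/275$ gives $(t,u)=\frac4{11}(6,5)$. So the section ring of $6\psi+5\Delta$ is not finitely generated for $n\geq10$.
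\end{example}

\begin{corollary}\label{C:Main}
Statements (1)--(4) of the Main Result hold.
\end{corollary}

\begin{proof}
Part (1) is Proposition \ref{P:Big}, and part (3) is Theorem \ref{T:Models}(3). Part (4) is Proposition \ref{P:Negative}, since $d-b=s+11u$.

For the first half of (2), Proposition \ref{P:Big} allows us to assume that $d$, $2t+u$ and $nt+u$ are non-negative. Theorem \ref{T:Models}(1) then applies if $u\leq0$, and Proposition \ref{P:Negative} applies if $t\leq0$.

Finally, suppose that $t,u>0$. Take $\mu=1/8$, which is less than $(\eta-1)^2$ for every $\ell$. Multiply the divisor by $(\eta^2-\mu)/u$, a factor which lies between $1/u$ and $3/u$. The second hypothesis of Theorem \ref{T:Failure} then holds for $\ell$ large, and the third holds for $M$ large. Hence $R(s,t,u)$ is not finitely generated for any sufficiently large $n$.
\end{proof}

\end{document}
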